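\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{\bf A Hopf--Lax Formula for Unstable Conservation Laws with Gradient-Dependent Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a scalar conservation law whose flux is $f(u)$ where the solution increases and $g(u)$ where it decreases, with $f>g$ uniformly convex. Amadori, Bressan and Shen proved that piecewise monotone data have exactly one global admissible solution with a minimal number of interfaces. We give a simpler proof, by showing that a single formula of Hopf--Lax type yields this solution for all times. The construction uses no Riemann solver, no differential equation for the interfaces, and no restarting when interfaces collide. Uniqueness is obtained from Kruzhkov's inequality.
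\end{abstract}

\section{Introduction}\label{sec:1}

We study the conservation law
\begin{equation}\label{claw}
u_t+F_x=0,\qquad F\doteq\theta f(u)+(1-\theta)g(u),\qquad
\theta=\begin{cases}1&\text{where }u_x>0,\\ 0&\text{where }u_x<0.\end{cases}
\end{equation}
It was introduced by Amadori, Bressan and Shen \cite{ABS1,ABS}, with hysteresis in traffic flow as a motivation. When $f<g$ it generates a contractive semigroup \cite{ABS1}. Our subject is the opposite, unstable regime:
\begin{itemize}
\item[\bf (A1)] \emph{The fluxes are of class $\mathcal C^2$, with $f>g$ and $f'',g''\ge c_0>0$ on $\R$.}
\end{itemize}
In this regime the Lax conditions do not determine the solution. The main result of \cite{ABS}, Theorem~4.1 there, states that piecewise monotone data have a global admissible solution, which becomes unique if one requires the number of interfaces between monotone pieces to be minimal.

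The proof in \cite{ABS} first solves the Riemann problem case by case. It then glues solutions with fluxes $f$ and $g$ along curves that solve ODEs with discontinuous right hand side. Where characteristics are transversal to the curve, it invokes the theorem on directionally bounded variation in \cite{B88}. Where they are tangent, it uses a contraction argument in a weighted distance. The construction is restarted whenever interfaces collide. These tools are also the basis of the recent extension to bounded traffic densities \cite{BBP}, and the contraction argument reappears in the stochastic model of \cite{BSu}.

We replace this construction by a formula. Given initial data $(\bar u,\bar\theta)$, put $\bar U(x)\doteq\int_0^x\bar u$. Let $A\subseteq\R$ be the closed set whose complement consists of the points near which $\bar\theta=0$ and $\bar u$ is decreasing. Denoting by $h^*(q)\doteq\max_p\{pq-h(p)\}$ the Legendre transform, define for $t>0$
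\begin{equation}\label{HL}
U(t,x)\doteq\min_{\xi\in\R}J(t,x;\xi),\qquad
J(t,x;\xi)\doteq\bar U(\xi)+t\,h_\xi^*\Big(\frac{x-\xi}{t}\Big),\qquad
h_\xi\doteq\begin{cases}f&\text{if }\xi\in A,\\ g&\text{if }\xi\notin A.\end{cases}
\end{equation}
The solution is $u=U_x$, with $\theta=1$ where the minimum is attained in $A$. The proof rests on two facts.
\begin{itemize}
\item[(i)] Although two Lagrangians compete in \eqref{HL}, optimal segments do not cross. This gives at once the interfaces, their Lipschitz continuity and the Lax conditions.
\item[(ii)] For a solution with a minimal number of interfaces, the boundary terms in Kruzhkov's inequality have the favorable sign on both sides of each interface. This gives uniqueness.
\end{itemize}

For a single flux, the formula and the argument by non-crossing segments are due to Hopf and Lax \cite{Hopf,Lax}. Minimizing separately over portions of the data is a familiar device in traffic theory, see \cite{CB}. Formulas with two Lagrangians are known for fluxes that jump at a fixed location \cite{AG,AMG}. There the Lagrangian changes along a path, whereas in \eqref{HL} it is fixed by the starting point. From \cite{ABS} we take the definitions, the exclusion of upward jumps, and the two comparison solutions and the tangency state used in Section~\ref{sec:4}, but we assume none of its results. The outside theorems we use are the structure theorem for BV functions and the classical entropy inequalities for one flux. The former is used in a related way in \cite{BS}, for the stable case.

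Section~\ref{sec:2} contains the definitions and the statement. Existence is proved in Section~\ref{sec:3} and uniqueness in Section~\ref{sec:4}. Section~\ref{sec:5} is needed only because the definition of solution does not require interfaces to be Lipschitz curves, which is the class in which \cite{ABS} solves its ODEs. Section~\ref{sec:6} collects a few remarks.

\section{Piecewise monotone solutions and admissible jumps}\label{sec:2}

Monotonicity is meant in the weak sense, and functions that agree a.e.\ are identified. The substitution $u(t,x)\mapsto-u(t,-x)$, with fluxes $f(-u)$ and $g(-u)$, preserves (A1) and exchanges left and right. This is what we mean by \emph{symmetry}. We write $h[a,b]\doteq\frac{h(a)-h(b)}{a-b}$ and $h[a,a]\doteq h'(a)$.

\begin{definition}\label{d:prof}
Let $u\in\Lb^\infty(\R)$ and $\theta:\R\to\{0,1\}$. A point is an {\bf interface} unless it has a neighborhood on which either $\theta=1$ and $u$ is increasing, or $\theta=0$ and $u$ is decreasing. The pair $(u,\theta)$ is a {\bf profile} if it has finitely many interfaces.
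\end{definition}

Profiles are the initial data (ID1)--(ID2) of \cite{ABS}. That paper also allows superfluous points to be listed as interfaces, which affects neither the solutions nor the minimal count. We give each point a {\bf weight} $\nu$. It equals $2$ at an interface with $\theta=0$ on both sides, where $u$ necessarily jumps upward. It equals $1$ at any other interface, and $0$ elsewhere.

A pair $(u,\theta)$ has an {\bf approximate jump} at $(t,x)$ with speed $\lambda$ if, as $r\to0+$, the functions $(u,\theta)(t+rs,x+r\xi)$ converge in $\Lb^1_{loc}$ to a constant $(u^-,\theta^-)$ for $\xi<\lambda s$ and to a different constant $(u^+,\theta^+)$ for $\xi>\lambda s$. Let $h_\pm\in\{f,g\}$ be the fluxes selected by $\theta^\pm$. A weak solution of \eqref{claw} then satisfies the Rankine--Hugoniot equation
\begin{equation}\label{RH}
\lambda(u^--u^+)=h_-(u^-)-h_+(u^+),
\end{equation}
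which forces $u^-\ne u^+$. The {\bf Lax conditions} are
\begin{equation}\label{Lax}
h_+'(u^+)\le\lambda\le h_-'(u^-).
\end{equation}

\begin{definition}\label{d:sol}
A {\bf piecewise monotone solution} on $[0,T]$ is a family of profiles $(u,\theta)(t,\cdot)$, continuous in $t$ with values in $\Lb^1_{loc}$, such that $u_t+F_x=0$ in distributions. It is {\bf admissible} if, for a.e.\ $t$, all approximate jumps satisfy \eqref{Lax}.
\end{definition}

As usual for entropy solutions, $u$ is understood to be bounded on $[0,T]\times\R$. Every solution thus has a Lipschitz {\bf potential} $U$, with $U_x=u$ and $U_t=-F$. We count the interfaces in a forward neighborhood of $(\tau,\bar x)$ by
\[
n(\tau,\bar x)\doteq\lim_{r\to0+}\ \limsup_{t\to\tau+}\ \#\big\{\text{interfaces at time $t$ in }\,]\bar x-r,\bar x+r[\,\big\}.
\]

\begin{definition}\label{d:min}
An admissible solution satisfies the {\bf minimal interface condition} if, for every $(\tau,\bar x)$ with $\tau<T$, no admissible solution starting at time $\tau$ from the same profile has a smaller value of $n(\tau,\bar x)$.
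\end{definition}

\begin{theorem}\label{t:main}
Assume {\rm (A1)}. For every initial profile $(\bar u,\bar\theta)$ there is a piecewise monotone admissible solution, defined for all $t\ge0$, which satisfies the minimal interface condition. It is the only such solution on any interval $[0,T]$, and it is given by \eqref{HL}.
\end{theorem}

Apart from the formula, this is \cite[Theorem~4.1]{ABS}. Before proving it, we relate approximate jumps to one-sided limits.

\begin{lemma}\label{l:jump}
Consider a piecewise monotone solution on an open rectangle where the number of interfaces is bounded in time. Then $u\in BV$. For a.e.\ $t$, the approximate jumps are exactly the jumps of $u(t,\cdot)$, and their states are the one-sided limits of $(u,\theta)(t,\cdot)$. Along any given Lipschitz curve $y$, their speed is $\dot y(t)$ for a.e.\ $t$. If the solution is admissible, then for a.e.\ $t$ all jumps are downward.
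\end{lemma}

\begin{proof}
The functions $u(t,\cdot)$ and $F(t,\cdot)$ have uniformly bounded variation and $u_t=-F_x$, so $u\in BV$. The structure theorem \cite[Theorems 3.78 and 3.108]{AFP} provides countably many $\mathcal C^1$ arcs $x=\gamma_j(t)$ with the following property. For a.e.\ $t$, the approximate jumps of the function $u$ are the jumps of $u(t,\cdot)$, with the same states, and each lies on some $\gamma_j$ and has speed $\dot\gamma_j(t)$.

The times at which $\theta$ takes two prescribed constant values on $]\gamma_j-\frac1k,\gamma_j[$ and $]\gamma_j,\gamma_j+\frac1k[$ form a relatively closed set, and countably many such sets cover the domain of $\gamma_j$. At their density points the rescalings of $\theta$ converge as well. Moreover, $\dot y=\dot\gamma_j$ a.e.\ on $\{y=\gamma_j\}$.

An upward jump with $\theta^-=\theta^+$ clearly violates \eqref{Lax}. If $(\theta^-,\theta^+)=(1,0)$, then \eqref{RH} reads
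\begin{equation}\label{gap}
\lambda=g[u^-,u^+]+\frac{f(u^-)-g(u^-)}{u^--u^+},
\end{equation}
so $u^-<u^+$ would give $\lambda<g'(u^+)$. The case $(0,1)$ follows by symmetry.
\end{proof}

\section{Global existence by a variational formula}\label{sec:3}

By (A1), the functions $f^*<g^*$ are $\mathcal C^2$, strictly convex and superlinear. Since $A$ is closed, $J$ is lower semicontinuous. Hence the minimum in \eqref{HL} is attained, and limits of minimizers are minimizers. If $\xi$ is a minimizer at $(t,x)$, we call the segment from $(0,\xi)$ to $(t,x)$ {\bf optimal}. Comparison with $\xi=x$ shows that its slope $q$ satisfies $f^*(q)\le\|\bar u\|_{\Lb^\infty}|q|+g^*(0)$. Therefore $|q|\le C$ for some constant $C$.

\begin{lemma}\label{l:key}
{\rm (a)} Every initial portion of an optimal segment is optimal.

{\rm (b)} Optimal segments ending at different points $(t,x)$, $(t,x')$ do not meet at any positive time.
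\end{lemma}

\begin{proof}
Let $\gamma$ be an optimal segment from $(0,\xi)$ to $(t,x)$, and let $0<s<t$. If $\eta\ne\xi$ and $h_\eta^*\le h_\xi^*$, strict convexity gives
\[
J(t,x;\eta)<J(s,\gamma(s);\eta)+(t-s)h_\xi^*(\dot\gamma).
\]
For $\eta=\xi$ the two sides are equal. Since $\xi$ is a minimizer at $(t,x)$, it follows that
\begin{equation}\label{strict}
J(s,\gamma(s);\eta)>J(s,\gamma(s);\xi)\qquad\text{whenever }\eta\ne\xi\text{ and }h_\eta^*\le h_\xi^*.
\end{equation}

For (a), only the case $\xi\in A$, $\eta\notin A$ remains. Put $q\doteq(\gamma(s)-\eta)/s$ and
\[
\psi(r)\doteq\big[\bar U(\gamma(r)-rq)+rg^*(q)\big]-\big[\bar U(\xi)+rf^*(\dot\gamma)\big],\qquad 0\le r\le t.
\]
For $r>0$ the first bracket is at least $J(r,\gamma(r);\gamma(r)-rq)$, and the second equals $J(r,\gamma(r);\xi)$. Thus $\psi(r)\ge0$ for $r=0$, for $r=t$, and, by \eqref{strict}, whenever $\gamma(r)-rq\in A$. On each of the remaining intervals $\psi$ is concave, because $\bar U$ is concave on each component of $\R\setminus A$. Hence $\psi(s)\ge0$, that is, $J(s,\gamma(s);\eta)\ge J(s,\gamma(s);\xi)$.

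If the two segments in (b) met at a time $s>0$, they would start from distinct points $\xi,\eta$, say with $h_\eta^*\le h_\xi^*$. By (a), both would be minimizers at the meeting point, contrary to \eqref{strict}.
\end{proof}

\begin{proposition}\label{p:ex}
Formula \eqref{HL} defines, for all $t\ge0$, an admissible solution with initial profile $(\bar u,\bar\theta)$. It satisfies $n\le\nu$ at every point.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{The equation.} The bound on the slopes shows that $U$ is locally Lipschitz for $t>0$ and that $U(t,\cdot)\to\bar U$ uniformly as $t\to0$. If $\xi$ is a minimizer at $(t,x)$, then $J(\cdot,\cdot;\xi)$ touches $U$ from above at this point, with gradient $(-h_\xi(p),p)$, where $h_\xi'(p)=(x-\xi)/t$. Wherever the derivatives exist we thus have
\begin{equation}\label{HJ}
h_\xi'(U_x)=\frac{x-\xi}{t},\qquad U_t+h_\xi(U_x)=0.
\end{equation}
So $u=U_x$ is bounded, and differentiating in $x$ gives $u_t+F_x=0$. The touching from above also excludes upward jumps of $u(t,\cdot)$, for every $t>0$.

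\medskip
{\bf 2.} \emph{Monotone pieces.} Partition $\R$ into consecutive intervals $I_0,\dots,I_N$. These are the components of $\R\setminus A$ and of $A$, the latter being cut at the interfaces interior to $A$. At such an interface $\bar u$ jumps downward, so it is never a minimizer and may be assigned to either side. Each interface of weight $2$ forms a one-point interval.

By Lemma~\ref{l:key}(b), minimizers are increasing in $x$. Hence for $1\le i\le N$ there is a unique $y_i(t)$ such that all minimizers lie in $I_0\cup\dots\cup I_{i-1}$ when $x<y_i(t)$, and in $I_i\cup\dots\cup I_N$ when $x>y_i(t)$. Put $y_0=-\infty$ and $y_{N+1}=+\infty$. On $]y_i(t),y_{i+1}(t)[$ all minimizers lie in $I_i$, and there are two possibilities.
\begin{itemize}
\item If $I_i\subseteq A$, then $\theta=1$. Since $J$ is jointly convex in $(x,\xi)\in\R\times I_i$, the minimum $U(t,\cdot)$ is convex.
\item Otherwise $\theta=0$. At a point where an optimal segment has slope $q$, the function $U(t,\cdot)$ is touched from above by $\bar U(\cdot-tq)+tg^*(q)$, which is concave near that point. Having a local supporting line from above at every point, $U(t,\cdot)$ is concave.
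\end{itemize}
Thus $(u,\theta)(t,\cdot)$ is a profile, with interfaces among the points $y_i(t)$. The variation of $u(t,\cdot)$ is uniformly bounded and $U$ is continuous, so $t\mapsto u(t,\cdot)$ is continuous in $\Lb^1_{loc}$, with $u(0,\cdot)=\bar u$.

\medskip
{\bf 3.} \emph{The Lax conditions.} By Lemma~\ref{l:key}(a), an optimal segment that ends strictly on one side of $y_i(t)$ lies weakly on the same side of $y_i(s)$ for $0<s<t$. Let its endpoint tend to $y_i(t)$ from either side. By \eqref{HJ}, the one-sided limits at $(t,y_i(t))$ satisfy
\[
-C\le h_+'(u^+)\le\frac{y_i(t)-y_i(s)}{t-s}\le h_-'(u^-)\le C.
\]
So $y_i$ is Lipschitz continuous. It starts from the common endpoint of $I_{i-1}$ and $I_i$, hence $t\mapsto\theta(t,\cdot)$ is continuous in $\Lb^1_{loc}$ with $\theta(0,\cdot)=\bar\theta$. Letting $s\to t$ and using Lemma~\ref{l:jump}, we obtain \eqref{Lax} along $y_i$ for a.e.\ $t$. Every other jump is downward and has the same convex flux on both sides, so it satisfies \eqref{Lax} too.

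\medskip
{\bf 4.} \emph{Counting interfaces.} Exactly $\nu$ of the curves $y_i$ start from an initial point of weight $\nu$, so $n\le\nu$ at time $0$.

If $y_i(t)<y_{i+1}(t)$, two optimal segments ending at different points between these curves keep them apart at all earlier positive times. Hence curves that meet at a positive time stay together. At a point $(\tau,\bar x)$ with $\tau>0$ we therefore have $n\le1$.

Suppose that $n=1$. The curve leaving $(\tau,\bar x)$ separates the regions of two intervals $I_j$ and $I_k$, the same at time $\tau$ and shortly afterwards. At least one of them lies in $A$, since there are no upward jumps. If only one does, $\theta(\tau,\cdot)$ jumps at $\bar x$. If both do, there are minimizers at $(\tau,\bar x)$ in the closures of $I_j$ and $I_k$. They are distinct, because a common endpoint of $I_j$ and $I_k$ is never a minimizer. By \eqref{HJ}, $u(\tau,\cdot)$ then jumps downward at $\bar x$. In either case $\nu=1$.
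\end{proof}

\section{Uniqueness under the minimal interface condition}\label{sec:4}

Let $K$ be a nondegenerate compact interval containing the values of the solutions under consideration, and put
\[
\Lambda\doteq\max_K\max\{|f'|,|g'|\},\qquad \kappa\doteq\min_K(f-g),\qquad \ve\doteq\frac{\kappa}{8\Lambda}.
\]

\subsection{The solution near a point}

\begin{lemma}\label{l:reg}
Suppose that, in an open rectangle, an admissible solution has at each time exactly one interface $z(t)$, with $\theta=1$ on its left and $\theta=0$ on its right. Put $u^\pm(t)\doteq u(t,z(t)\pm)$. Then $z$ is Lipschitz continuous. For a.e.\ $t$, \eqref{RH} and \eqref{Lax} hold with $\lambda=\dot z(t)$, and $u^-(t)\ge u^+(t)+\ve$. In particular, $|\dot z|\le\Lambda$.
\end{lemma}

For an interface already known to be Lipschitz this is routine, the lower bound on the jump coming from \eqref{gap}. The general case is proved in Section~\ref{sec:5}.

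Now fix any point, move it to the origin, and denote by $(\bar u,\bar\theta)$ the profile at that time. We work on rectangles $Q=\,]0,\delta[\,\times\,]-r,r[$, taking first $r$ and then $\delta$ small. In particular, the profile has no interface in $[-r,r]$ except possibly $0$.

\begin{lemma}\label{l:str}
Every admissible solution has $n\ge\nu$ at the origin. If $n=\nu$, the following holds on $Q$.
\begin{itemize}
\item[\rm (a)] If $\bar\theta(0-)=\bar\theta(0+)$ and $\nu\le1$, then $\theta$ is constant.
\item[\rm (b)] Otherwise $\{\theta=1\}=\{y(t)<x<z(t)\}$ with $y<z$. Here $y\equiv-\infty$ if $\bar\theta(0-)=1$, and $z\equiv+\infty$ if $\bar\theta(0+)=1$. The remaining one or two curves are the only interfaces. They start at the origin and are Lipschitz with constant $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $n<\infty$ and that $Q$ contains at most $n$ interfaces at each time. If $n=0$, letting $t\to0$ shows that $\nu=0$. This proves the inequality when $\nu\le1$. If $n=\nu\le1$, then $\theta(t,\cdot)$ has at most one jump and tends to $\bar\theta$ in $\Lb^1$. This gives (a) after halving $r$, or (b) by Lemma~\ref{l:reg} and symmetry.

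Let $\nu=2$ and $0<\rho<r/2$. For small $t$, the function $u(t,\cdot)$ is not decreasing on $]-\rho,\rho[$. For a.e.\ $t$ it has no upward jump, so $\{\theta(t,\cdot)=1\}$ must meet this interval. The measure of this set in $]-r,r[$ tends to zero, so it has a component inside $]-2\rho,2\rho[$. Its endpoints are interfaces, and hence $n\ge2$.

If $n=2$, there is no other component. By $\Lb^1$ continuity, for every small $t$ the set $\{\theta(t,\cdot)=1\}$ is then an interval $]y(t),z(t)[$, shrinking to the origin as $t\to0$. It is nonempty on an open set of times of full measure, where Lemma~\ref{l:reg} applies locally to $z$ and, by symmetry, to $y$. Fix $p$ with $\bar u(0-)<p<\bar u(0+)$. Monotonicity and $\Lb^1$ continuity give $u(t,y(t)-)<p<u(t,z(t)+)$ for small $t$. By \eqref{Lax}, $\dot y<g'(p)<\dot z$. The interval therefore never closes, and it is nonempty for all $0<t<\delta$.
\end{proof}

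Proposition~\ref{p:ex} and Lemma~\ref{l:str} show that \emph{the minimal interface condition holds if and only if $n=\nu$ everywhere}. In particular, the solution \eqref{HL} satisfies it.

\subsection{Comparison of two solutions}

We recall two classical facts, for $h=f$ or $h=g$. A bounded $BV_{loc}$ weak solution of $u_t+h(u)_x=0$ with only downward jumps for a.e.\ $t$ is an entropy solution \cite{V}. Two entropy solutions $u,w$ satisfy Kruzhkov's inequality \cite{K}
\[
\partial_t(u-w)_++\partial_x\big(h[u,w]\,(u-w)_+\big)\le0.
\]
Integrating it between two Lipschitz curves $\alpha<\beta$, one obtains:
\begin{itemize}
\item[\bf (K)] \emph{If, for a.e.\ $t$, the limits from inside satisfy $h[u,w]\le\dot\alpha$ at $\alpha$ and $h[u,w]\ge\dot\beta$ at $\beta$, then $\int_\alpha^\beta(u-w)_+\,dx$ and $\int_\alpha^\beta(w-u)_+\,dx$ are decreasing in time.}
\end{itemize}
When the characteristic speeds are bounded by $\Lambda$, the hypothesis is automatic on a boundary moving inward with speed $\Lambda$.

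\begin{lemma}\label{l:loc}
In a forward neighborhood of the origin, an admissible solution with $n=\nu$ is determined by the restriction of $(\bar u,\bar\theta)$ to any neighborhood of $0$.
\end{lemma}

\begin{proof}
In case (a) of Lemma~\ref{l:str} this follows from (K). In case (b), continue the data by constants outside $]-r,r[$, and work in the region $|x|<r-\Lambda t$. We describe the argument at $z$, when this curve is finite. The one at $y$ is symmetric.

\medskip
{\bf 1.} \emph{The region $x>z(t)$.} Let $w$ be the entropy solution with flux $g$ and with data $\bar u(0+)$ for $x<0$ and $\bar u(x)$ for $x>0$. It is decreasing in $x$, and $w\le\bar u(0+)$. For small $t$, monotonicity and $\Lb^1$ continuity give $u^+(t)\ge\bar u(0+)-\ve$. Hence $u^-(t)\ge\bar u(0+)$ a.e., by Lemma~\ref{l:reg}. From convexity and \eqref{gap} we get
\[
g[u^+,c]\le g[u^+,u^-]<\dot z\qquad\text{for all }c\le\bar u(0+).
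\]
So (K) gives $u=w$ on the right of $z$. Applied from time $s$ onward to $u$ and the constant $u^+(s)$, it also shows that $u^+(\cdot)$ is decreasing.

\medskip
{\bf 2.} \emph{The region $y(t)<x<z(t)$.} Here $A$ is $]-\infty,0]$ or $\{0\}$. Put $V(t,x)\doteq\min_{\xi\in A}J(t,x;\xi)$. As in Section~\ref{sec:3}, $V$ is convex in $x$, and $v\doteq V_x$ is a solution with flux $f$ and without jumps. It satisfies $f'(v)=(x-\xi)/t\ge x/t$. In our region $|f'(v)|\le\Lambda$. Indeed, minimality gives $v\le\bar u(\xi+)$ unless $\xi=0$, in which case $f'(v)=x/t\le\Lambda$, and the lower bound is similar. As $t\to0$, convexity gives $v\to\bar u$ a.e.\ on $A$.

To check the hypothesis of (K) at $z$, consider
\[
\phi(p,c)\doteq\frac{f(p)-g(c)}{p-c},\qquad p>c.
\]
The derivative $\phi_p$ has the sign of $(p-c)f'(p)-f(p)+g(c)$, which increases strictly with $p$ from a negative value to $+\infty$. So $\phi(\cdot,c)$ attains its minimum $\sigma(c)=f'(c^*)$ at one point $c^*$, and increases on $[c^*,\infty[$. Since $\phi_c=(\phi-g'(c))/(p-c)>0$, the function $\sigma$ is increasing. Using \eqref{RH}, \eqref{Lax} and the monotonicity of $u^+$, we find for a.e.\ $t$
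\[
f'(u^-)\ge\dot z=\phi(u^-,u^+)\ge\sigma(u^+),\qquad
f'\big(v(t,z(t))\big)\ge\frac{z(t)}t=\frac1t\int_0^t\dot z\,ds\ge\sigma(u^+(t)).
\]
Thus $u^-$ and $v$ both lie in the range where $\phi(\cdot,u^+)$ increases. If $v\neq u^-$, it follows that
\[
f[u^-,v]-\dot z=(v-u^+)\,\frac{\phi(v,u^+)-\phi(u^-,u^+)}{v-u^-}\ge0.
\]
If $v=u^-$, the inequality $f[u^-,v]\ge\dot z$ is \eqref{Lax}. Now (K) gives $u=v$ between $y$ and $z$.

\medskip
{\bf 3.} \emph{The interface.} Let $W$ be the potential of $w$, and let all potentials vanish at the origin. The potential of $u$ is continuous, and it equals $V$ just left of $z$ and $W$ on the right. So $z(t)$ is a zero of the convex function $(V-W)(t,\cdot)$, at which the right derivative $u^--u^+$ is positive for a.e.\ $t$. A convex function has at most one such zero. Since $V$ and $W$ depend only on the data, so do $z$ and $(u,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
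Only uniqueness remains. Take two solutions on $[0,T]$ with the same data, both satisfying the minimal interface condition. Fix $R>\Lambda T$, and let $\tau$ be the last time up to which they agree on the trapezoid $D\doteq\{|x|\le R-\Lambda t\}$. Suppose that $\tau<T$.

By Lemma~\ref{l:loc}, they agree in a forward neighborhood of each interior point of the section $D\cap\{t=\tau\}$. By Lemma~\ref{l:str}, no jump of $\theta$ enters the interior of $D$ from the endpoints of this section. Near each endpoint the two solutions thus have the same flux in $D$, and they agree there by (K). By compactness they agree on $D$ beyond time $\tau$, a contradiction. Since $R$ is arbitrary, the solutions coincide.
\end{proof}

\section{Lipschitz continuity of interfaces}\label{sec:5}

\begin{proof}[Proof of Lemma~\ref{l:reg}]
The curve $z$ is continuous, because $\theta$ is continuous in $\Lb^1$. We first show that $u^-\ge u^++\ve$ at \emph{every} time. The reason is that a weaker jump could not absorb the flux difference $f-g$.

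\medskip
{\bf 1.} Suppose that $u^-(t_0)<c+\ve$, where $c\doteq u^+(t_0)$. The supremum of $u(t,\cdot)$ in the rectangle is $m(t)\doteq\max\{u^-(t),u^+(t)\}$, and $m(t_0)<c+\ve$. By monotonicity and $\Lb^1$ continuity there are $a<b$ and $\delta>0$ such that, for $t\in[t_0-\delta,t_0]$,
\begin{equation}\label{box}
a<z(t)<b,\qquad u(t,a+)\le c+\ve,\qquad c-\ve<u(t,b\pm)\le c+\ve.
\end{equation}
By Fubini's theorem we can choose $b$ to be a continuity point of $u(t,\cdot)$ for a.e.\ $t$. For $|k-c|\le\ve$ put $e(t)\doteq\int_a^b(u-k)_+\,dx$. This function is Lipschitz, since $F(t,\cdot)$ has uniformly bounded variation. We claim that
\begin{equation}\label{grow}
\dot e(t)\ge\kappa/2\qquad\text{for a.e.\ $t\in[t_0-\delta,t_0]$ with }e(t)>0.
\end{equation}

Take such a $t$ at which $\dot e$ exists, $b$ is a continuity point and the conclusions of Lemma~\ref{l:jump} hold. As there are no upward jumps, the set where $u(t,\cdot)>k$ in $]a,b[$ is an interval with endpoints $\alpha<z(t)\le\beta$, and $u(t,\cdot)$ is continuous at $\alpha$. Both $u_1\doteq u(t,\alpha)$ and $u_2\doteq u(t,\beta+)$ lie in $[c-\ve,c+\ve]$. If $u(t,\cdot)$ jumps at $\beta$, as it must when $\beta=z(t)$, let $\lambda$ be the speed of this jump. Otherwise let $\lambda=0$. For $s$ near $t$,
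\[
e(s)\ge\int_\alpha^{\beta+\lambda(s-t)}\big(u(s,x)-k\big)\,dx,\qquad\text{with equality at }s=t.
\]
Each of the points $(t,\alpha)$, $(t,\beta)$ is either an approximate jump or, by monotonicity and $\Lb^1$ continuity, a point of continuity of $(u,\theta)$. The rescalings of the Lipschitz potential therefore converge locally uniformly at both points, and the integral is differentiable at $s=t$. Its derivative must equal $\dot e(t)$, so
\[
\dot e(t)=f(u_1)-g(u_2)+\lambda(u_2-k)\ge\kappa-4\Lambda\ve=\kappa/2 .
\]

\medskip
{\bf 2.} For $k=c+\ve$ we have $e(t_0)=0$, so \eqref{grow} forces $m\le c+\ve$ on $[t_0-\delta,t_0]$. Given $\rho>0$, divide this interval into subintervals $[t_1,t_2]$ on which $z$ oscillates by less than $\rho$. On each of them we can shrink $[a,b]$ to length at most $\rho$ while keeping \eqref{box}. Letting $k$ increase to $m(t_1)$ in \eqref{grow}, we obtain
\[
\rho\,\big(m(t_2)-m(t_1)\big)\ge\frac\kappa2\,(t_2-t_1).
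\]
Summation gives $2\ve\rho\ge\kappa\delta/2$, which is false for small $\rho$. Hence $u^-\ge u^++\ve$ at all times.

\medskip
{\bf 3.} Fix $t$, and let $s$ be a nearby time with $d\doteq z(s)-z(t)>0$. The second difference of the potential,
\[
U(\cdot,z(t)+d)-2U(\cdot,z(t))+U(\cdot,z(t)-d),
\]
is nonnegative at time $s$, by convexity. At time $t$ it is at most $-\ve d/2$, if $d$ is small. The two values differ by at most $4\|F\|_{\Lb^\infty}|s-t|$. Setting $L\doteq8\|F\|_{\Lb^\infty}/\ve$, we get $z(s)\le z(t)+L|s-t|$ for all $s$ close to $t$, on either side. A continuous function with this property at every $t$ is Lipschitz. The remaining assertions follow from Lemma~\ref{l:jump}.
\end{proof}

\section{Concluding remarks}\label{sec:6}

Formula \eqref{HL} shows where the instability of the model lies. As long as the set $A$ is unchanged, the map $\bar U\mapsto U(t,\cdot)$ does not increase distances in the supremum norm. However, an arbitrarily small upward jump inserted in a decreasing portion of $\bar u$ adds a point to $A$, and from this point the cheaper Lagrangian $f^*$ becomes available.

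One can also add finitely many points to $A$ without changing the data. Lemma~\ref{l:key} and steps 1--3 in the proof of Proposition~\ref{p:ex} remain valid, so the result is again an admissible solution, though in general not the minimal one. For example, take $g(u)=u^2/2$, $f=g+1$ and $\bar u=\bar\theta=0$. Replacing $A=\emptyset$ by $\{0\}$ turns $U=0$ into
\[
U(t,x)=\min\Big\{\frac{x^2}{2t}-t,\ 0\Big\}.
\]
This is a pair of spikes moving with speeds $\pm\sqrt2$, of the kind used in \cite{ABS} to exhibit non-uniqueness.

\end{document}
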